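# Kähler tubular neighbourhoods with arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ross and Witt Nyström constructed a tubular neighbourhood of a complex submanifold of a Kähler manifold in which the Kähler form becomes circle invariant. We extend their theorem to arbitrary weights in any ordered group. The circle is replaced by a torus, whose rank can equal the codimension. The tubular map is characterised by its defining properties, is real analytic when the metric is, and has a size independent of the weights. For real weights it gives a smooth local geodesic ray and optimal regularity of envelopes, without compactness of the submanifold. For uniformly convex potentials the construction is global, under a pinching condition in rank at least three. This yields a sharp lower bound for the canonical radius.

## 1. Introduction

Let $(X,\omega)$ be a Kähler manifold of dimension $n$ and $Y$ a closed complex submanifold of codimension $r\ge1$. Neither is assumed compact. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and write $D^2\phi$ for the real Hessian.

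### Known results

Ross and Witt Nyström [RW1, Theorems 1.1 and 1.2] construct a diffeomorphism $T$ from a neighbourhood of the zero section of the normal bundle onto a neighbourhood of $Y$, with two properties:

- $T^*\omega$ is an $S^1$-invariant Kähler form.
- Each circle $\tau\mapsto T(\tau u)$ extends to a holomorphic disc centred at the base point of $u$, with normal derivative $u$.

They obtain $T$ from the unique germ of an invariant regular solution of the homogeneous Monge–Ampère equation on the deformation to the normal cone. The *canonical radius* $\Lambda_{\rm can}$ is the supremum of the levels of the Hamiltonian up to which this solution extends. For compact $Y$ they show that $\Lambda_{\rm can}>0$, without an estimate. They also show that envelopes with Lelong number $\lambda<\Lambda_{\rm can}$ along $Y$ are optimally regular [RW1, Theorem 1.10].

For envelopes with general analytic singularities, $C^{1,1}$ regularity on a Zariski open set is known [M]. Yao [Y] proves local higher regularity over a disc when the boundary data are locally small. Harada and Kaveh [HK] obtain torus actions on dense open subsets of projective varieties from toric degenerations. In dimension one, Hedenmalm and Shimorin [HS] prove global regularity of the associated Hele-Shaw flow under a curvature hypothesis. To my knowledge, [RW1] remains the strongest tubular neighbourhood theorem of this kind.

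### Weightings

Let $\Gamma$ be a totally ordered abelian group generated by $w_1,\dots,w_r>0$, and put $w_{r+1}=\dots=w_n=0$. Then $\Gamma\cong\mathbb Z^m$ with $m\le r$. The torus $\mathbb T=\operatorname{Hom}(\Gamma,S^1)$ acts on $\mathbb C^n$ by $gu=(g^{w_j}u_j)_j$. Write $u=(u',u'')\in\mathbb C^r\times\mathbb C^{n-r}$.

For a function or form $f$ on an invariant set, put
$$f_\gamma=\int_{\mathbb T}g^{-\gamma}\,g^*f\,dg .$$
Write $f\succeq\gamma$ if $f_\beta=0$ for all $\beta<\gamma$, and $f\succ\gamma$ if also $f_\gamma=0$. For holomorphic $f$, the component $f_\gamma$ is the sum of the Taylor terms of weight $\gamma$.

A *weighting along $Y$* is a maximal atlas of holomorphic charts covering $Y$, in which $Y=\{z'=0\}$, and whose transition maps $F$ satisfy $F_j\succeq w_j$ near $Y$. For integer weights this notion is due to Melrose and Loizides–Meinrenken; see [LM].

The leading parts $\operatorname{gr}F=((F_j)_{w_j})_j$ are polynomial in $z'$, by Dickson's lemma. They form a cocycle, by Lemma 1 below. They therefore define a holomorphic fibre bundle $N\to Y$, the *weighted normal bundle*. It has coordinates $u$ and a $\mathbb T$-action with fixed set $Y$.

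Here are four examples.

1. With $\Gamma=\mathbb Z$ and $w_1=\dots=w_r=1$, $N$ is the normal bundle.
2. $Y$ can be a point, with any coordinates and any positive real weights or any monomial order.
3. If $Y=Y_1\cap\dots\cap Y_m$ is a transverse intersection, give the equations of $Y_i$ weight $\gamma_i>0$, with the $\gamma_i\in\mathbb R$ rationally independent. Then $N=\bigoplus N_{Y_i}|_Y$ and $\mathbb T=(S^1)^m$.
4. A flag of submanifolds ending in $Y$ gives a weighting with the lexicographic order.

A smooth map $T$ from a neighbourhood of $Y$ in $N$ to $X$ is *adapted* if, in weighted charts and near $Y$,
$$T_j-u_j\succ w_j\qquad(1\le j\le n).$$
This condition is independent of the chart, by Lemma 1, and implies $T|_Y=\mathrm{id}$. In example 1 it is exactly the disc property of [RW1], with discs contained in the chart.

### New results

**Theorem A.** *Fix any weighting along $Y$.*

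1. *There is an adapted diffeomorphism $T$ from an invariant neighbourhood $U$ of $Y$ in $N$ onto a neighbourhood of $Y$ in $X$, such that $\omega_N=T^*\omega$ is a $\mathbb T$-invariant Kähler form.*
2. *A smooth adapted map, defined near one point $y\in Y$, that pulls $\omega$ back to an invariant form agrees with $T$ near $y$.*
3. *If $\omega$ is real analytic, then so is $T$ near $Y$.*
4. *There is $\varepsilon_n>0$, depending only on $n$, with the following property. Suppose $\omega=dd^c\phi$ on the ball $B_R$ of a weighted chart, with $\|\frac12D^2\phi-I\|\le\varepsilon_n$. Then the germ of $T$ at $0$ extends to $B_{R/4}$ with the properties in (1), and its image contains $B_{R/8}$.*

In the remaining theorems $\Gamma\subset\mathbb R$. Put
$$\mathbb H=\{\operatorname{Re}\zeta\ge0\},\qquad t=2\operatorname{Re}\zeta,\qquad \delta_\zeta u=(e^{-w_j\zeta}u_j)_j .$$
For $\zeta\in i\mathbb R$ we have $\delta_\zeta\in\mathbb T$.

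**Theorem B.** *After shrinking $U$, the map $T(\delta_\zeta u)$, $\zeta\in i\mathbb R$, extends to a smooth map $\hat T:U\times\mathbb H\to X$ that is holomorphic in $\zeta$. The map $\Theta=(\hat T,\zeta)$ is a diffeomorphism onto a neighbourhood $V$ of $Y\times\mathbb H$. There is a smooth function $\varphi=\varphi_t(x)$ on $V$ with*
$$\varphi_0=0,\qquad \Theta^*(\omega+dd^c\varphi)=\omega_N,\qquad \dot\varphi\circ\Theta=H_N .$$
*Here $H_N$ is an invariant function on $U$ which vanishes on $Y$, and is positive without critical points off $Y$.*

*The form $\omega+dd^c\varphi$ is Kähler on each slice and satisfies $(\omega+dd^c\varphi)^{n+1}=0$. In weighted charts, $\delta_{t/2}^*(\omega+dd^c\varphi_t)\to\omega_N$ smoothly near each point of $Y$ as $t\to\infty$.*

*For integer weights, $\varphi$ extends smoothly across $\tau=0$ in the coordinates $(x,\tau)$ given by $\tau=e^{-\zeta}$ and $z_j=\tau^{w_j}x_j$.*

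Put $H=H_N\circ T^{-1}$ and, in a weighted chart, $\ell(z)=\max_{j\le r}w_j^{-1}\log|z_j|^2$. For a quasi-psh function $G$ and $\lambda>0$, let
$$P_\lambda=\sup\{\psi\in PSH(X,\omega):\ \psi\le0,\ \psi\le\lambda G+O(1)\text{ locally}\},$$
and let $P_0=0$. Call $P_\lambda$ *regular on $W$* if the following hold in $W$.

- $\{P_\lambda<0\}=\{H<\lambda\}$. In particular the free boundary is smooth.
- $P_\lambda$ is smooth on $\{0<H\le\lambda\}$, up to the boundary.
- On $\{0<H<\lambda\}$ the form $\omega+dd^cP_\lambda$ has rank exactly $n-1$. Its kernel is tangent to the curves $\hat T(u,\cdot)$ with $H_N(u)=\lambda$.

**Theorem C.** *Let $G\le0$ be $A\omega$-psh on $X$ for some $A>0$. Suppose only that $G=\ell+O(1)$ in one chart centred at $y$. Then there are a neighbourhood $W$ of $y$ and $\lambda_0>0$ such that $P_\lambda$ is regular on $W$ for $0<\lambda\le\lambda_0$.*

*For each $c>0$, the ray $\sup_{0\le\lambda\le c}(P_\lambda+\lambda t)$ equals $\varphi_t$ on $\Theta(U'\times\mathbb H)$, for some neighbourhood $U'$ of $y$ in $N$.*

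*Both statements remain true if the singularity condition is imposed only on a fixed neighbourhood of $y$, and hence for every intermediate class of competitors.*

Such a $G$ exists for every real weighting along a compact $Y$. One also exists at every smooth point of an arbitrarily singular subvariety of a compact $X$; see §6.

**Theorem D.** *Let $X=\mathbb C^n$, $Y=\{z'=0\}$ and $\omega=dd^c\phi$, where $aI\le D^2\phi\le bI$ and $0<a\le b$. If $m\ge3$, assume also*
$$\frac{b-a}{b+a}<\sin\frac\pi m .$$
*Then Theorems A(1) and B hold with $U=T(U)=\mathbb C^n$ and $V=\mathbb C^n\times\mathbb H$. For $G=\ell$, the envelope $P_\lambda$ is regular on $\mathbb C^n$ for every $\lambda>0$.*

**Corollary E.** *Let $\phi$ be smooth on $B_R\subset\mathbb C^n$, with $D^2\phi>0$ and $dd^c\phi\ge c\,dd^c|z|^2$, $c>0$. Then the canonical radius of $\{0\}\subset(B_R,dd^c\phi)$ satisfies*
$$\Lambda_{\rm can}\ge cR^2 .$$
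*Equality holds for $\phi=c|z|^2$.*

In example 1, Theorems A(1) and B recover the existence theorems of [RW1]. Theorems A(2)–(4), C and D and Corollary E go beyond that paper even in this case. I do not know whether the pinching condition for $m\ge3$ is necessary.

### Method

The proof in [RW1] deforms compact discs, following Semmes [S] and Donaldson [D]. For rationally independent weights the leaves are half-planes whose boundaries are dense in tori, so that deformation theory does not apply. We instead solve a Bishop-type equation on the torus, using analyticity with respect to an ordered dual group as in [HL]. The lift to the cotangent bundle and the use of convexity follow ideas of Lempert [L] and of [S, D]. The Legendre transform is used as in [RW1, RW2].

## 2. Fourier analysis on $\mathbb T$

**Lemma 1.**

(a) *If $f\succeq\gamma$ and $k\succeq\beta$ are continuous, then $f\wedge k\succeq\gamma+\beta$ and $(f\wedge k)_{\gamma+\beta}=f_\gamma\wedge k_\beta$.*

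(b) *A real $f\succeq0$ is invariant.*

(c) *Let $F\succeq\gamma$ be holomorphic on a polydisc centred on $\{z'=0\}$. Let $T$ be a continuous map from an invariant set into this polydisc, with $T_j\succeq w_j$. Then $F\circ T\succeq\gamma$, and $(F\circ T)_\gamma=F_\gamma\big((T_1)_{w_1},\dots,(T_n)_{w_n}\big)$.*

*Proof.* Part (a) is clear for finite Fourier sums, and follows in general by taking Fejér means. Part (b) follows from $\overline{f_\gamma}=f_{-\gamma}$. For (c), apply (a) to each term of the Taylor series, which converges uniformly on the image of each orbit. ∎

We also use that $(df)_\gamma=d(f_\gamma)$.

For $f:\mathbb T\to\mathbb C^n$, let $\Pi f$ be obtained by keeping only the frequencies $>w_j$ in the $j$-th component.

**Lemma 2.** *For $1<q<\infty$, the norm of $\Pi$ on $L^q(\mathbb T;\mathbb C^n)$ is at most $1/\sin(\pi/q)$.*

*Proof.* Hollenbeck and Verbitsky [HV] proved that the Riesz projection on $L^q(S^1;\mathbb C)$ has norm $1/\sin(\pi/q)$. By a frequency shift, so does the projection onto strictly positive frequencies. We transfer this bound in the standard way (cf. [BG]).

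Let $\Pi_+$ be the projection onto positive frequencies on $\mathbb T$, and let $f$ be a scalar trigonometric polynomial. The convex hull of finitely many positive elements of $\Gamma\cong\mathbb Z^m$ misses $0$, since otherwise a rational convex combination of them would vanish. So there is a homomorphism $\sigma:\Gamma\to\mathbb Z$ preserving the signs of all frequencies of $f$. Let $\iota:S^1\to\mathbb T$ be its dual. Apply the circle inequality to $\tau\mapsto f(g\iota(\tau))$ and integrate in $g$. This bounds $\Pi_+$ on scalar functions.

For vector-valued $f$, apply the scalar bound to $\langle f,e\rangle$ and integrate the $q$-th powers over unit vectors $e$. Finally, $\Pi f=g\,\Pi_+(g^{-1}f)$, and $g$ acts unitarily. ∎

## 3. The model problem

Call a real function $\phi\in C^\infty(\mathbb C^n)$ *admissible* if, for some constant $\kappa$,
$$\|\tfrac12D^2\phi-I\|\le\kappa<\sin\frac{\pi}{\max(m,2)} .$$
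Call it *flat at infinity* if $\phi=|z|^2$ outside a ball. In this section $\phi$ is admissible, $\omega=dd^c\phi$ and $\phi_j=\partial\phi/\partial z_j$.

**Proposition 3.** *There is a smooth map $T:\mathbb C^n\to\mathbb C^n$ with*
$$T_j-u_j\succ w_j,\qquad p_j:=\phi_j\circ T\succeq-w_j. \tag{1}$$
*On each orbit it is the only continuous solution of (1). It is real analytic near $u$ if $\phi$ is real analytic near $T(\mathbb Tu)$. Moreover*
$$|T(u)-(0,u'')|\le C|u'|, \tag{2}$$
*where $C$ depends only on $\kappa$ and the weights.*

*Proof.* The map $h=(\overline{\phi_j}-z_j)_j$ has real derivative $\frac12D^2\phi-I$, so it is $\kappa$-Lipschitz. For $f(g)=T(gu)$, the conditions (1) say that $f=gu+\Pi f$ and $\Pi(f+h\circ f)=0$. Together they are equivalent to
$$f=gu-\Pi(h\circ f). \tag{3}$$

Choose $q>\max(m,2)$ with $\theta=\kappa/\sin(\pi/q)<1$. By Lemma 2 and the contraction principle, (3) has a unique solution $f_u\in L^q$, and
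$$\|f_u-f_v\|_q\le\frac{|u-v|}{1-\theta}. \tag{4}$$
Since $\Pi$ commutes with translations, $f_{su}(g)=f_u(sg)$ for $s\in\mathbb T$. Since $\Pi$ annihilates constants, $f_{(0,u'')}\equiv(0,u'')$. Thus (4) also bounds the difference quotients of $f_u$ on $\mathbb T$, and gives
$$\|f_u-(0,u'')\|_{W^{1,q}}\le C|u'| .$$
As $q>m$, the function $f_u$ is continuous. Define $T(u)=f_u(1)$. Then $T(gu)=f_u(g)$, which proves (1), (2) and uniqueness.

Since $q>m$, the map $f\mapsto h\circ f$ is smooth on $W^{1,q}(\mathbb T;\mathbb C^n)$. The linearisation of (3) at $f_u$ is $I+\Pi M$, where $M=Dh\circ f_u\in W^{1,q}$ and $\|M\|_\infty\le\kappa$. Suppose $\xi+s\Pi(M\xi)=\eta$ with $0\le s\le1$. For each invariant derivative $\nabla$ on $\mathbb T$,
$$(1-\theta)\|\xi\|_q\le\|\eta\|_q,\qquad
(1-\theta)\|\nabla\xi\|_q\le\|\nabla\eta\|_q+C\|\nabla M\|_q\|\xi\|_\infty .$$
Using $\|\xi\|_\infty\le\epsilon\|\xi\|_{W^{1,q}}+C_\epsilon\|\xi\|_q$, we obtain $\|\xi\|_{W^{1,q}}\le C\|\eta\|_{W^{1,q}}$ uniformly in $s$. By the method of continuity, $I+\Pi M$ is invertible on $W^{1,q}$. The implicit function theorem and uniqueness show that $u\mapsto f_u\in W^{1,q}$ is smooth. Hence $T$ is smooth.

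If $h$ is real analytic near $f_u(\mathbb T)$, its holomorphic extension makes $f\mapsto h\circ f$ holomorphic near $f_u$ in the complexified Banach space. The analytic implicit function theorem then applies. ∎

**Proposition 4.** *Let $\phi_N=(\phi\circ T)_0$. There is a unique smooth function $S\succ0$ such that*
$$T^*\partial\phi=\partial\phi_N+dS,\qquad \phi\circ T=\phi_N+2\operatorname{Re}S. \tag{5}$$
*Moreover*
$$T^*\omega=dd^c\phi_N\ge(1-\kappa)\,dd^c|u|^2. \tag{6}$$
*If $\phi$ is flat at infinity, then $T$ is a diffeomorphism of $\mathbb C^n$, equal to the identity outside a ball.*

*Proof.* Put $\alpha=T^*\partial\phi=\sum p_j\,dT_j$. By (1) and Lemma 1, $\alpha\succeq0$, and $\alpha_0=\sum(p_j)_{-w_j}du_j$ has type $(1,0)$. Averaging $\alpha+\bar\alpha=d(\phi\circ T)$ gives $\alpha_0=\partial\phi_N$.

The form $T^*\omega=\frac1{2\pi i}d\alpha$ is real and $\succeq0$, hence invariant. So $d\alpha=d\alpha_0$ and $T^*\omega=dd^c\phi_N$. Write $\alpha-\alpha_0=dS$ with $S_0=0$. For $\gamma<0$, the component $S_\gamma$ is a constant of nonzero weight, hence zero. The two sides of the second identity in (5) have the same differential and the same average, so they agree.

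Convexity of $\phi-(1-\kappa)|z|^2$ gives
$$\operatorname{Re}\sum_j(\phi_j(z)-\phi_j(\tilde z))(z_j-\tilde z_j)\ge(1-\kappa)|z-\tilde z|^2. \tag{7}$$
Take $z=T(gu)$ and $\tilde z=T(gv)$, and average in $g$. Lemma 1(a) on the left and Bessel's inequality on the right give (7) for $\phi_N$ at the points $u,v$. Thus $\phi_N-(1-\kappa)|u|^2$ is convex. This proves (6), and shows that $T$ is a local diffeomorphism.

If $\phi$ is flat at infinity, then $f=gu$ solves (3) for large $|u|$. So $T$ is a proper local diffeomorphism of $\mathbb C^n$, hence a diffeomorphism. ∎

## 4. Proof of Theorem A

### Local existence

Centre a weighted chart at $y\in Y$. Apply Gram–Schmidt to the covectors $dz_j$ at $y$, in order of decreasing weight. This linear change preserves the weighting. After subtracting a pluriharmonic polynomial, $\omega$ has a potential $\phi=|z|^2+O(|z|^3)$.

Choose $\chi\in C_c^\infty(B_3)$ equal to $1$ near $\bar B_2$. Choose $0\le\chi_1\in C_c^\infty(B_3\setminus\bar B_1)$ equal to $1$ near $\partial B_2$. Put
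$$\tilde\phi=|z|^2+\chi(z/\rho)(\phi-|z|^2)-\rho^3\chi_1(z/\rho). \tag{8}$$
The last term will be needed in §6.

We have $\|\frac12D^2\tilde\phi-I\|=O(\rho)$. So for small $\rho$ the function $\tilde\phi$ is admissible, flat at infinity, and equal to $\phi$ on $B_\rho$. Propositions 3 and 4 give a map near $y$ with the properties in A(1) and A(3). We call it the *local model*.

### Uniqueness

Let $T$ be any smooth adapted map near $0$ in this chart, with $T^*\omega$ invariant. By Proposition 3, it suffices to prove that $p_j=\phi_j\circ T\succeq-w_j$ near $0$.

*Step 1: $DT(0)=I$.* The map $L=DT(0)$ is adapted, so $L_j-u_j$ is a combination of the $u_k$ with $w_k>w_j$. Thus $L$ is complex linear and block triangular, with identity diagonal blocks. Invariance of $T^*\omega$ at $0$ says that $L^*L$ is block diagonal. Then $L^*=(L^*L)L^{-1}$ is block triangular in both directions, so $L=I$.

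Fix a small closed ball $B$ of radius $\epsilon$ about $0$ on which $\|DT-I\|\le\frac14$. Let $\alpha=\sum p_j\,dT_j$. Since $d\alpha$ is invariant, $\alpha=\alpha_0+dS$ for a smooth function $S$.

*Step 2: $S\succeq0$ near $0$.* Let $0\le\chi_2\le1$ be radial, equal to $1$ on $B_{\epsilon/2}$ and to $0$ near $\partial B$. For $u\in B$ and $|v|<\epsilon/20$, put
$$s=\bar u-\chi_2(u)\bar v,\qquad Q=\sum s_j\,(T_j(u)-T_j(v)),\qquad Q_0=\sum s_j(u_j-v_j).$$
Then $|s-(\bar u-\bar v)|\le\frac19|u-v|$. Consequently
$$|Q_0|\ge\tfrac89|u-v|^2,\qquad |Q-Q_0|\le\tfrac12|Q_0| .$$

Consider the following form in $u$, where $c_n$ is the Bochner–Martinelli constant:
$$K=c_nQ^{-n}\sum_j(-1)^{j-1}s_j\bigwedge_{k\ne j}ds_k\wedge dT_1\wedge\dots\wedge dT_n .$$
It is the pullback by $T$ of a Cauchy–Fantappiè kernel on $T(B)$ with pole $T(v)$. Such a kernel is closed away from its pole and has integral $1$ over small spheres about the pole [R, Chapter IV]. Also $K=O(|u-v|^{1-2n})$. Stokes' theorem and $\alpha\wedge K=0$ therefore give
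$$S(v)=\int_{\partial B}SK-\int_BdS\wedge K=\int_{\partial B}SK+\int_B\alpha_0\wedge K .$$

Near $\partial B$ we have $s=\bar u$. So the boundary integral is $F(T(v))$ with $F$ holomorphic near $0$. It is $\succeq0$ for small $v$, by Lemma 1(c).

For the other integral, let $\mathbb T$ act diagonally on $(u,v)$. Then $s_j$ has weight $-w_j$, $Q\succeq0$, and $Q_0$ is invariant. The binomial series in $(Q-Q_0)/Q_0$ shows that $Q^{-n}\succeq0$ off the diagonal. Hence $\alpha_0\wedge K\succeq0$ there. The singularity is uniformly integrable and $B$ is invariant. By a change of variables and Fubini's theorem, the integral is $\succeq0$ as a function of $v$.

*Step 3.* By Step 2, $\alpha\succeq0$ near $0$. Let $du$ and $d\bar u$ denote the top-degree holomorphic and antiholomorphic coordinate forms, and let $J=\det(\partial T_j/\partial u_k)$. Then
$$\alpha\wedge\bigwedge_{k\ne j}dT_k\wedge d\bar u=\pm\,p_jJ\,du\wedge d\bar u .$$
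The left side is $\succeq-w_j$, so $p_jJ\succeq-w_j$. Similarly $J\succeq0$. Since $J(0)=1$, the geometric series gives $1/J\succeq0$ near $0$. Hence $p_j\succeq-w_j$, which proves A(2).

### Gluing

By A(2), the local models have the same germs at common points of $Y$. By paracompactness, these germs are those of a single map $T$ defined near $Y$. It is the identity on $Y$ and a local diffeomorphism along $Y$, so it is a diffeomorphism on a smaller neighbourhood. Take $U$ to be a union of small invariant neighbourhoods on each of which $T$ equals a local model. This proves A(1) and A(3).

### The size estimate

In A(4), subtract the affine part of $\phi$ and cut off $\phi-|z|^2$ between radii $R/2$ and $R$. The resulting potential is flat at infinity and has $\kappa\le C_n\varepsilon_n$.

Take $q=2n+1$ in Proposition 3. By (3) and (4), the map $u\mapsto f_u-gu\in L^q$ has Lipschitz constant at most $\theta/(1-\theta)\le C_n\varepsilon_n$. Differentiating in the directions of an orthonormal basis gives
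$$\int_{\mathbb T}\|DT(gu)-I\|^q\,dg\le(C_n\varepsilon_n)^q\qquad\text{for every }u.$$
So the same bound holds for the mean of $\|DT-I\|^q$ over every ball centred at $0$. Since $q>2n$ and $T(0)=0$, Morrey's inequality gives $|T(u)-u|\le|u|/2$ when $\varepsilon_n$ is small.

As $T$ is a diffeomorphism of $\mathbb C^n$, we get $B_{R/8}\subset T(B_{R/4})\subset B_{R/2}$. The form is unchanged on $B_{R/2}$, so A(4) follows. ∎

*Remark.* The map $T$ itself is not continuous in the weights. Take $\phi=|z|^2+2\operatorname{Re}(\bar z_1z_2^2)$ near $0\in\mathbb C^2$. By (3), modulo cubic terms, $T=(u_1-u_2^2,u_2)$ if $w_1<2w_2$, and $T=(u_1,u_2-2u_1\bar u_2)$ if $w_1>2w_2$.

## 5. Proof of Theorem B

First let $\phi$ be admissible and flat at infinity. For smooth $f\succeq\beta$, put
$$\hat f(u,\zeta)=\sum_\gamma e^{-\gamma\zeta}f_\gamma(u).$$
In every $C^k_{\rm loc}$, the components $f_\gamma$ decay faster than any power of the lattice norm of $\gamma\in\mathbb Z^m$. So $\hat f$ is smooth on $\mathbb C^n\times\mathbb H$, holomorphic in $\zeta$, and equal to $f(\delta_\zeta u)$ for $\zeta\in i\mathbb R$. Moreover $e^{\beta\zeta}\hat f$ is bounded in every $C^k_{\rm loc}$, and tends to $f_\beta$ as $t\to\infty$.

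We repeatedly use the maximum principle for subharmonic functions on $\mathbb H$ that are bounded above. For instance, (2) gives
$$|\hat T(u,\zeta)-(0,u'')|\le C|u'|. \tag{9}$$

*Step 1: $\Theta$ is a diffeomorphism.* Put $Z_j=e^{w_j\zeta}\hat T_j$ and $\Xi_j=e^{-w_j\zeta}\hat p_j$. Outside a fixed ball these equal $u_j$ and $\bar u_j$. So their first derivatives in $u$ are uniformly bounded.

For a real unit vector $e$, the function $\sum_j\partial_e\Xi_j\,\partial_eZ_j$ is bounded and holomorphic in $\zeta$. For $\zeta\in i\mathbb R$, the infinitesimal form of (7) bounds its real part below by
$$(1-\kappa)\,|DT(\delta_\zeta u)\,\delta_\zeta e|^2\ge c>0 .$$
The lower bound $c$ therefore holds on all of $\mathbb H$. Hence $|\partial_eZ|\ge c'>0$.

It follows that the maps $Z_\zeta=Z(\cdot,\zeta)$ are uniformly bi-Lipschitz diffeomorphisms of $\mathbb C^n$. They fix $Y$ pointwise. Since $\hat T=\delta_\zeta Z_\zeta$, the map $\Theta$ is a diffeomorphism of $\mathbb C^n\times\mathbb H$.

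*Step 2: the potential.* Put $H_N=\sum w_ju_j\,\partial\phi_N/\partial u_j$. It is real and invariant, because $\phi_N$ is. We claim that on $\mathbb C^n\times\mathbb H$
$$\sum_j\hat p_j\,d\hat T_j+H_N\,d\zeta=\partial\phi_N+d\hat S. \tag{10}$$
On $\mathbb C^n\times i\mathbb R$, this is the pullback of the first identity in (5) by $(u,\zeta)\mapsto\delta_\zeta u$. Neither side has a $d\bar\zeta$ term, and all coefficients are holomorphic in $\zeta$. So (10) holds everywhere.

Define $\Psi$ by
$$\Psi\circ\Theta=\phi_N+2\operatorname{Re}\hat S .$$
The left side of (10) is the pullback by $\Theta$ of a $(1,0)$-form. Twice the real part of the right side is $d(\Psi\circ\Theta)$. Hence both sides equal $\Theta^*\partial\Psi$, and so
$$\frac{\partial\Psi}{\partial\zeta}\circ\Theta=H_N,\qquad \Theta^*dd^c\Psi=dd^c\phi_N=\omega_N .$$

Since $H_N$ is real, $\Psi$ depends only on $(z,t)$. By (5), $\Psi=\phi$ at $t=0$. Set $\varphi=\Psi-\phi$. The form $dd^c\Psi$ has rank $n$ and is nondegenerate on every slice. It is positive on the slice $t=0$, hence on all slices. In particular $\Psi$ is psh.

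Finally,
$$\Psi(\delta_\zeta x,\zeta)=(\phi_N+2\operatorname{Re}\hat S)(Z_\zeta^{-1}x,\zeta). \tag{11}$$
As $t\to\infty$, we have $Z_\zeta\to\mathrm{id}$ and $\hat S\to0$ smoothly. This gives the convergence statement. For integer weights, $Z$ and $\hat S$ are smooth functions of $(u,\tau)$ for $|\tau|\le1$, with $Z=\mathrm{id}$ at $\tau=0$. So (11) gives the smooth extension.

*Step 3: estimates.* Let $k(s)=\phi_N(\delta_{-s/2}u)$ for $s\in\mathbb R$. Then $k'(s)=H_N(\delta_{-s/2}u)$, which tends to $0$ as $s\to-\infty$. By invariance, $k''(s)$ is the Levi form of $\phi_N$ evaluated on the vector $(w_je^{w_js/2}u_j)_j$. This Levi form is bounded above, and is bounded below by (6). Integrating over $s\le0$ gives
$$(1-\kappa)\sum w_j|u_j|^2\le H_N(u)\le C|u'|^2. \tag{12}$$
Also $dH_N\ne0$ off $Y$, since $k''>0$ there. By Step 1 and (12), uniformly in $z$ and $t$,
$$\dot\varphi_t(z)\asymp\sum_{j\le r}e^{w_jt}|z_j|^2. \tag{13}$$
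Moreover $\ddot\varphi>0$ off $Y$. Otherwise semipositivity of $dd^c\Psi$ would force $d_z\dot\varphi=0$ at some point off $Y$, contradicting $dH_N\neq0$.

*Step 4: gluing.* On $X$, apply the above to the local models (8). By (9), for $u$ near $y$ the whole curve $\hat T(u,\cdot)$ stays in the region where $\tilde\phi=\phi$. This curve is determined by its boundary values, hence by $T$. Along it, $\varphi\circ\Theta$ is the unique bounded function that vanishes on $i\mathbb R$ and has $dd^c$ equal to $-\hat T(u,\cdot)^*\omega$. So $\hat T$ and $\varphi\circ\Theta$ glue.

It remains to make $\Theta$ injective. Fix a Riemannian distance on $N$. For each $y\in Y$ choose successively:

- $\rho_y>0$ such that a single local model is valid on $B_N(y,2\rho_y)$;
- $\eta_y\in(0,\rho_y]$ such that $Y\cap B_X(y,2\eta_y)\subset B_N(y,\rho_y)$;
- an invariant neighbourhood $U_y\subset B_N(y,\eta_y)$ of $y$ with $\hat T(U_y\times\mathbb H)\subset B_X(y,\eta_y)$.

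Suppose $\Theta(u,\zeta)=\Theta(v,\zeta)$, with $u\in U_y$, $v\in U_x$ and $\eta_x\le\eta_y$. Then $u,v\in B_N(y,2\rho_y)$, so $u=v$ by Step 1. Take $U=\bigcup U_y$. ∎

## 6. Proof of Theorem C

We begin with an admissible $\phi$ that is flat at infinity. For $\lambda>0$ put
$$\psi_\lambda=\inf_{t\ge0}(\varphi_t-\lambda t)\le 0 .$$

**Lemma 5.**

(a) *$\psi_\lambda$ is $\omega$-psh and regular on $\mathbb C^n$. If $0<H(z)<\lambda$, the infimum is attained at a $t>0$ for which $z=\hat T(u,t/2)$ with $H_N(u)=\lambda$.*

(b) *For each $\eta>0$ there is $M$ such that $\psi_\lambda\le\lambda(\ell+M)+\eta$ for all $\lambda>0$.*

(c) *Suppose that, near the closure of $\hat T(u,\mathbb H)$, the function $\psi\le0$ is $\omega$-psh and satisfies $\psi\le\lambda\ell+O(1)$. Then $\psi+\lambda t\le\varphi$ on $\Theta(\{u\}\times\mathbb H)$.*

*Proof.* (a) Kiselman's minimum principle [K] says that the infimum over $\zeta$ of a psh function on $\mathbb C^n\times\{\operatorname{Re}\zeta>0\}$ that is independent of $\operatorname{Im}\zeta$ is psh. So $\psi_\lambda$ is $\omega$-psh. On $Y$ it equals $-\infty$.

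Off $Y$, the derivative $\dot\varphi_t(z)$ increases strictly from $H(z)$ to $\infty$. Thus $\psi_\lambda=0$ exactly where $H\ge\lambda$. On $\{0<H\le\lambda\}$ the infimum is attained at the unique solution $t(z)$ of $\dot\varphi_t(z)=\lambda$. This solution is smooth because $\ddot\varphi>0$.

On $\{0<H<\lambda\}$ the complex Hessian of $\phi+\psi_\lambda$ is
$$\Psi_{j\bar k}-\Psi_{jt}\Psi_{t\bar k}/\Psi_{tt}.$$
It is the Schur complement of a positive entry in a semipositive matrix of rank $n$. So it has rank $n-1$, and its kernel is the projection of the kernel of $dd^c\Psi$. That projection is spanned by $\partial\hat T/\partial\zeta$.

(b) Integrating (13) gives $\varphi_t\le C\sum_{j\le r}e^{w_j(t+\ell)}$. Choose $M$ with $C\sum_{j\le r}e^{-w_jM}\le\eta$. Off $Y$, if $\ell+M\le0$, take $t=-\ell-M$. In the remaining cases the claim is trivial.

(c) Along the curve, $\ell\le-t+C$, because $Z(u,\cdot)$ is bounded. So
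$$(\phi+\psi)(\hat T(u,\zeta))+\lambda t-\phi_N(u)-2\operatorname{Re}\hat S(u,\zeta)$$
is subharmonic in $\zeta$, or identically $-\infty$, and is bounded above. It is upper semicontinuous on $\mathbb H$ and nonpositive on $i\mathbb R$. Hence it is nonpositive. ∎

To prove Theorem C, use the local model (8), with $\rho$ so small that $G-\ell$ is bounded on $B_{3\rho}\setminus Y$. The triangular coordinate change of §4 alters $\ell$ only by $O(1)$. Let $\psi_\lambda$ be the function of Lemma 5 for $\tilde\phi$.

*Lower bound.* The function $v=\psi_\lambda+\tilde\phi-\phi$ is $\omega$-psh on $B_{3\rho}$, and nonpositive on $B_{2\rho}$. Apply Lemma 5(b) with $\eta=\rho^3/2$. Near $\partial B_{2\rho}$, for all small $\lambda$,
$$v\le\lambda(\ell+M)-\rho^3/2\le\lambda G .$$
For $\lambda\le1/A$, the function $\lambda G$ is $\omega$-psh. So the function equal to $\max(v,\lambda G)$ on $B_{2\rho}$, and to $\lambda G$ elsewhere, is a competitor for $P_\lambda$. Hence $P_\lambda\ge\psi_\lambda$ on $B_\rho$.

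*Upper bound.* Let $z\in B_{\rho/2}$ with $0<H(z)<\lambda$. By (9) and (12), the curve through $z$ given by Lemma 5(a) has diameter $O(\sqrt\lambda)$, and its parameter satisfies $|u-z|=O(\sqrt\lambda)$. For small $\lambda$ its closure lies in $B_\rho$. Lemma 5(c) then gives $\psi(z)\le\psi_\lambda(z)$ for every competitor $\psi$. This inequality is trivial on $Y$ and on $\{H\ge\lambda\}$.

Thus $P_\lambda=\psi_\lambda$ on $B_{\rho/2}$ for all $\lambda$ up to some $\lambda_0>0$. This proves regularity near $y$.

*The ray.* Choose $U'$ so small that $\hat T(U'\times\mathbb H)\subset B_{\rho/2}$ and $H_N\le\min(c,\lambda_0)$ on $U'$. At $\Theta(u,\zeta)$ with $u\in U'$, Lemma 5(c) and $\varphi\ge0$ give $P_\lambda+\lambda t\le\varphi_t$ for every $\lambda\ge0$. Equality holds for $\lambda=H_N(u)$.

The upper bounds used the singularity condition only on $B_\rho$. This proves the last assertion of the theorem. ∎

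*Existence of $G$.* Suppose $Y$ is compact and weighted. Cover it by finitely many relatively compact weighted charts, with functions $\ell_i$. Add the complement of a small closed neighbourhood of $Y$, with $\ell_0=0$. Transition maps satisfy $|F_j|^2\le Ce^{w_j\ell}$, so the $\ell_i$ differ by bounded amounts on overlaps.

Choose cutoffs $0\le\chi_i\le1$ supported in these sets, with $\max_i\chi_i=1$. For suitably large constants $C$ and $C'$, the function $G=\max_i(\ell_i+C\chi_i)-C'$ has the required properties.

For a subvariety of a compact $X$, the same standard gluing applies with $\ell_i=\log\sum_k|f_{ik}|^2$, where the $f_{ik}$ are local generators of its ideal.

## 7. Convex potentials

*Proof of Theorem D.* Multiplying $\phi$ by a positive constant leaves $T$ unchanged and rescales $\varphi$, $H$ and $\lambda$. After multiplying by $4/(a+b)$, the function $\phi$ is admissible with $\kappa=(b-a)/(b+a)$. Subtract its affine part at $0$.

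Let $0\le\chi\le1$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$\phi^k=|z|^2+\chi(k^{-1}\log|z|)\,(\phi-|z|^2).$$
Then $\|\frac12D^2\phi^k-I\|\le\kappa+C/k$ and $0\le\phi^k\le2|z|^2$. For large $k$ these potentials are flat at infinity and admissible with a common constant. In particular (2), (9) and the lower bound in (12) hold uniformly in $k$.

By (2) and uniqueness on orbits, $T^k=T$ on any given ball once $k$ is large. The same then holds for $\phi_N$, $S$ and $H_N$, and for $\hat T$ and $\hat S$ simultaneously for all $\zeta$. Hence each $\hat T(\cdot,\zeta)$ is a local diffeomorphism. We show that it is proper.

By (11), the function $\zeta\mapsto\Psi^k(\delta_\zeta x,\zeta)$ is bounded. It is subharmonic, and at most $2|x|^2$ on $i\mathbb R$. Therefore
$$0\le\varphi^k_t(z)\le2|\delta_{-t/2}z|^2 .$$
For $z=\hat T^k(u,\zeta)$, convexity in $t$ and (12) give
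$$c|u'|^2\le H_N^k(u)=\dot\varphi^k_t(z)\le\varphi^k_{t+1}(z)\le C_t|z|^2 .$$
Together with (9), this gives $|u|\le C'_t|\hat T^k(u,\zeta)|$, uniformly in $k$.

So each $\hat T(\cdot,\zeta)$ is proper, and hence a diffeomorphism of $\mathbb C^n$. Thus $\Theta$ is a diffeomorphism. Define $\Psi$ as in §5. On each compact set it equals $\Psi^k$ for large $k$, and the conclusions of A(1) and B follow.

Now fix $\lambda$. If $z=\hat T^k(u,\zeta)$ and $H^k_N(u)=\lambda$, then $|u|\le|z|+C\sqrt\lambda$, uniformly in $k$ and $\zeta$. By Lemma 5(a), the functions $\psi^k_\lambda$ are therefore eventually independent of $k$ on each ball. Their limit is regular. It is a competitor for $P_\lambda$ by Lemma 5(b), and it dominates every competitor by Lemma 5(c). So it equals $P_\lambda$. ∎

*Proof of Corollary E.* Fix $R'<R''<R$. For large $A$, take a regularised maximum of $\phi$ and $A(|z|^2-R''^2)$ on a ball of radius between $R''$ and $R$, and continue it by the quadratic outside. This extends $\phi|_{B_{R'}}$ to a smooth function on $\mathbb C^n$ whose Hessian lies between two positive constants. Apply Theorem D with all weights equal to $1$.

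For $\lambda<cR'^2$, consider the function equal to
$$\lambda\log(c|z|^2/\lambda)+\lambda-c|z|^2$$
on $\{c|z|^2<\lambda\}$, and to $0$ elsewhere. Since $dd^c\phi\ge c\,dd^c|z|^2$ on $B_{R'}$, it is a competitor for $P_\lambda$. Hence
$$\{H<\lambda\}=\{P_\lambda<0\}\subset\{c|z|^2<\lambda\}\Subset B_{R'} .$$

By the maximum principle, all discs with $H_N(u)\le\lambda$ lie in $B_{R'}$, where the potential is unchanged. The sets $\{H_N\le\lambda\}$ are compact. They are invariant under multiplication by the closed unit disc, since $H_N$ increases along rays.

So the discs with $H_N<cR'^2$, together with the smooth extension in Theorem B, form a complete solution in the sense of [RW1], of radius $cR'^2$. Letting $R'\to R$ gives the inequality.

For $\phi=c|z|^2$ we have $T=\mathrm{id}$ and $H=c|z|^2$. The sublevel sets of $H$ exhaust $B_R$ at level $cR^2$, so equality holds. ∎
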